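\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\q}{{\bf q}}
\newcommand{\p}{{\bf p}}
\newcommand{\ii}{{\rm i}}

\title{Rotopulsators in a rotating frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diacu and Kordlou showed that the bodies of a rotopulsator cannot all remain on
the Clifford tori of $\mathbb S^3$, or on the hyperbolic cylinders of
$\mathbb H^3$, determined by its coordinate frame. We prove both theorems with a
single argument that needs no computation and no division into cases: in the
rotating frame, a body confined to one of these surfaces is at rest. The original
proofs use the narrower of two definitions that their authors treat as
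equivalent. We use it too, and we show by a 12-body example that the spherical
theorem is false under the wider one.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the two theorems of Diacu and Kordlou on the
qualitative behaviour of rotopulsators, \cite[Theorems 1 and 2]{DK}. Rotopulsators
are orbits of the curved $N$-body problem whose bodies turn together while their
mutual distances vary. The theorems assert that some body of such an orbit has to
cross a continuum of Clifford tori, if the curvature is positive, or of hyperbolic
cylinders, if it is negative. We begin with the background and with the exact
scope of what we prove.

\section{Motivation and a brief history}

Gravitation in curved space goes back to Bolyai and Lobachevsky; see \cite{DK} for
an account. The equations for $N$ bodies are due to Diacu, P\'erez-Chavela, and
Santoprete, \cite{DPS}. Diacu then showed that relative equilibria in
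$\mathbb S^3$ and $\mathbb H^3$ move on Clifford tori and hyperbolic cylinders,
\cite{D1}. The theorems considered here separate rotopulsators from these rigid
motions. Later, Tibboel classified several families of polygonal rotopulsators,
\cite{T1}, \cite{T2}.

The only earlier proofs we know are those in \cite{DK}, and they are already
short. For each sign of the curvature, they compute the inner product of two
position vectors, observe that it depends only on the radii and on constant phase
differences, and then pass to the orbits with one rotation. We use the same
invariance, through the classical device of a rotating frame. The gain is modest,
but it removes the formulas, merges the two proofs, and yields a sharp
quantitative form of the result.

\section{Summary of results}

Sections 4 and 5 contain the equations and the definitions. Section 6 proves the
two theorems of \cite{DK}, stated together as Theorem~\ref{main}, for all $N$, all
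masses, and all five types of rotopulsators. We give the statements the meaning
they have in the original proofs, which involves two conventions.
\begin{enumerate}
\item[(a)] A rotopulsator with one rotation is a rotopulsator with two rotations
in which one of the two angles is identically zero. This is Remark 7 of
\cite{DK}, which both original proofs invoke.
\item[(b)] The foliation belongs to a frame in which the orbit has the form of a
rotopulsator; any such frame may be used. The statements in \cite{DK} speak of
``any foliation,'' but the leaves are defined there in the coordinates of the
orbit, and the proofs identify the radius of a leaf with the radius of the body
on it.
\end{enumerate}
Section 7 shows that the spherical theorem is false without (a), so its widest
literal reading cannot be proved. Section 8 gives a partial result for foliations
that are tilted relative to the frame in (b). The case of an arbitrary tilt is
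settled neither in \cite{DK} nor here.

\section{Equations of motion}

Put $\sigma=1$ for $\mathbb S^3$ and $\sigma=-1$ for $\mathbb H^3$, and give
$\mathbb R^4$, with coordinates $(w,x,y,z)$, the inner product of signature
$(+,+,+,\sigma)$. Each space is the set $\q\cdot\q=\sigma$, with $z>0$ in the case
of $\mathbb H^3$. Bodies of masses $m_1,\dots,m_N>0$ and positions
$\q_i=(w_i,x_i,y_i,z_i)$ obey
\begin{equation}\label{motion}
\ddot\q_i=\sum_{j\ne i}
\frac{m_j(\q_j-\sigma q_{ij}\q_i)}{(\sigma-\sigma q_{ij}^2)^{3/2}}
-\sigma(\dot\q_i\cdot\dot\q_i)\q_i,\qquad q_{ij}:=\q_i\cdot\q_j.
\end{equation}
Solutions are defined on an interval of time. We write $d_{ij}$ for the geodesic
distance between $m_i$ and $m_j$. It is constant exactly when $q_{ij}$ is.

\section{Basic definitions}

Let $R(a,b)$ rotate the $wx$-plane through the angle $a$ and the $yz$-plane
through the angle $b$. The second rotation is circular in $\mathbb S^3$ and
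hyperbolic in $\mathbb H^3$. These maps are isometries, and
$R(a,b)R(a',b')=R(a+a',b+b')$.

\begin{definition}[{\bf Rotopulsators}]\label{def}
A solution of \eqref{motion} is a rotopulsator if some $d_{ij}$ is nonconstant and
\begin{equation}\label{form}
\q_i(t)=R\big(\alpha(t)+a_i,\,\beta(t)+b_i\big)\,\p_i(t),\qquad
\p_i=\begin{cases}
(r_i,0,\rho_i,0)&\text{in }\mathbb S^3,\\
(r_i,0,0,\rho_i)&\text{in }\mathbb H^3,
\end{cases}
\end{equation}
for $i=1,\dots,N$. Here $a_i,b_i$ are constants, $r_i,\rho_i$ are continuous
functions with $r_i^2+\sigma\rho_i^2=\sigma$, and at least one of $\alpha,\beta$
is nonconstant.
\end{definition}

\begin{remark}
Written in coordinates, \eqref{form} gives the five types of \cite{DK}. They are
the positive elliptic-elliptic and negative elliptic-hyperbolic orbits ($\alpha$
and $\beta$ nonconstant), the positive and negative elliptic orbits
($\beta\equiv0$), and the negative hyperbolic orbits ($\alpha\equiv0$). The form
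\eqref{form} is also the definition adopted in \cite{T2}. For nonnegative radii,
continuity follows from that of $\q_i$; we do not need this sign restriction.
\end{remark}

\section{Qualitative behaviour of rotopulsators in $\mathbb S^3$ and $\mathbb H^3$}

\subsection{Clifford tori and hyperbolic cylinders}

In either space, let ${\bf L}_r$ be the set of points with $w^2+x^2=r^2$. For
$0\le r\le1$ in $\mathbb S^3$, these are the Clifford tori ${\bf T}_{r\rho}$ of
\cite{DK}. For $r\ge0$ in $\mathbb H^3$, they are the hyperbolic cylinders
${\bf C}_{r\rho}$. We call them the leaves of the frame. This includes the leaves
that reduce to geodesics, namely ${\bf L}_0$ and, on the sphere, ${\bf L}_1$.
The theorem below remains true if they are left out.

\subsection{Geometry and dynamics of rotopulsators}

\begin{theorem}\label{main}
Consider a rotopulsator in $\mathbb S^3$ or $\mathbb H^3$ and any frame in which
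it has the form \eqref{form}. Whenever $d_{ij}$ is nonconstant, at least one of
the bodies $m_i,m_j$ meets a continuum of leaves. In particular, it is impossible
for every body to stay on a leaf.
\end{theorem}

\begin{proof}
At time $t$, apply the isometry $R(-\alpha(t),-\beta(t))$ to all the bodies. This
preserves the mutual distances and places $m_i$ at $R(a_i,b_i)\p_i(t)$.

If $m_i$ stays on a leaf, then $r_i^2$ and $\rho_i^2$ are constant, so by
continuity $\p_i$ is constant and $m_i$ is at rest in this rotating frame. Two
bodies at rest keep their distance. Hence, if $d_{ij}$ varies, one of the
continuous functions $r_i^2,r_j^2$ is nonconstant. Its values fill an interval,
and each value corresponds to a different leaf.
\end{proof}

\begin{remark}
The same frame shows how far the bodies must travel across the leaves. For
nonnegative radii, write $r_i=\sin\theta_i$ with $0\le\theta_i\le\pi/2$ in
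$\mathbb S^3$, and $r_i=\sinh\theta_i$ in $\mathbb H^3$. Then
$R(a_i,b_i)\p_i$ moves along a fixed geodesic with arc length $\theta_i$, and the
triangle inequality gives
$$
|d_{ij}(t)-d_{ij}(s)|\le|\theta_i(t)-\theta_i(s)|+|\theta_j(t)-\theta_j(s)|.
$$
Equality holds for the 2-body orbits of \cite[Subsections 8.3 and 12.3]{DK}, which
have $\theta_1=\theta_2=d_{12}/2$.
\end{remark}

\section{A 12-body orbit confined to Clifford tori}

This section is not needed for Theorem~\ref{main}; it explains why convention (a)
is necessary. Read on its own, Definition 1 of \cite{DK} calls a solution in
$\mathbb S^3$ a positive elliptic rotopulsator if some $q_{ij}$ varies and
\begin{equation}\label{wide}
w_i=r_i(t)\cos[\alpha(t)+a_i],\quad x_i=r_i(t)\sin[\alpha(t)+a_i],\quad
0\le r_i\le1,
\end{equation}
with $\alpha$ nonconstant and the $a_i$ constant. The functions $y_i,z_i$ are
restricted only by $r_i^2+y_i^2+z_i^2=1$. Remark 7 of \cite{DK} presents this as
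equivalent to \eqref{form} with $\beta\equiv0$, but it is strictly weaker.

Our example starts from Diacu's relative equilibrium of two equilateral triangles
on complementary great circles, \cite[Section 5]{D2}. We replace one triangle by
an oscillating nonagon. This choice was suggested by the stability of regular odd
polygons on a great circle, proved by Yu and Zhu, \cite{YZ}. Neither result is
used in the proof.

\begin{proposition}\label{example}
For $12$ unit masses in $\mathbb S^3$, system \eqref{motion} has a solution of the
form \eqref{wide}, defined for all $t\in\mathbb R$, in which some mutual distance
varies and every body stays on a leaf. For a suitably tilted foliation, all the
bodies stay on one nondegenerate Clifford torus.
\end{proposition}

\begin{proof}
Use the coordinates $(u,v)=(w+\ii x,y+\ii z)$ and put $\zeta=e^{2\pi\ii/3}$. Place
the bodies at the vertices of the four equilateral triangles
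\begin{equation}\label{twelve}
(\zeta^ke^{\ii t},0),\quad(0,\zeta^k),\quad(0,\zeta^ke^{\ii\varphi(t)}),\quad
(0,\zeta^ke^{-\ii\varphi(t)}),\qquad k=0,1,2,
\end{equation}
where $\pi/6<\varphi<\pi/3$. Neither $\varphi$ nor $2\varphi$ is a multiple of
$\pi/3$, so no two bodies coincide or are antipodal.

If $m_i$ and $m_j$ lie on different circles among $u=0$ and $v=0$, then
$q_{ij}=0$, and the corresponding term of \eqref{motion} is $\q_j$. The vertices
of each triangle add up to zero, so the two circles exert no force on each other.
For bodies at angles $\psi_i,\psi_j$ on the same circle,
$$
\ddot\q_i+(\dot\q_i\cdot\dot\q_i)\q_i=\ddot\psi_i\,\ii\q_i,\qquad
\q_j-q_{ij}\q_i=\sin(\psi_j-\psi_i)\,\ii\q_i.
$$
On each circle, therefore, \eqref{motion} becomes
$$
\ddot\psi_i=\sum_{j\ne i}f(\psi_j-\psi_i),\qquad
f(s):=\frac{\sin s}{|\sin s|^3}.
$$
Since $f$ is odd, the forces within each triangle cancel, and the equations of the
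first triangle hold. A triangle at angular offset $s$ from a body contributes the
odd function
$$
g(s):=f(s)+f(s+2\pi/3)+f(s-2\pi/3).
$$
The equations of the second triangle read $0=g(\varphi)+g(-\varphi)$, which is
true. Those of the last two triangles all reduce to
\begin{equation}\label{ode}
\ddot\varphi=-W'(\varphi),\qquad W'(\varphi):=g(\varphi)+g(2\varphi),
\end{equation}
where $W$ is smooth on $(\pi/6,\pi/3)$.

The function $g$ has period $2\pi/3$ and satisfies $g(s+\pi)=-g(s)$, hence
$g(s+\pi/3)=-g(s)$. Also $g(\varepsilon)=\varepsilon^{-2}+O(1)$ as
$\varepsilon\downarrow0$. Consequently
$$
W'(\pi/6+\varepsilon)=-\frac1{4\varepsilon^2}+O(1),\qquad
W'(\pi/3-\varepsilon)=\frac1{\varepsilon^2}-\frac1{4\varepsilon^2}+O(1),
$$
and $W\to+\infty$ at both ends of the interval. Conservation of
$\frac12\dot\varphi^2+W(\varphi)$ keeps $(\varphi,\dot\varphi)$ in a compact
subset of $(\pi/6,\pi/3)\times\mathbb R$, so every solution of \eqref{ode} exists
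for all time. Choose one with $\dot\varphi(0)\ne0$.

The orbit \eqref{twelve} has the form \eqref{wide} with $\alpha(t)=t$, with
$r_i=1$ for the first triangle and $r_i=0$ for the others. The distance $\varphi$
between $(0,1)$ and $(0,e^{\ii\varphi})$ varies, yet every body remains on
${\bf L}_1$ or ${\bf L}_0$. Finally, all the bodies lie on the torus
$|u'|=|v'|=1/\sqrt2$ of the orthonormal coordinates $u'=(u+v)/\sqrt2$,
$v'=(u-v)/\sqrt2$.
\end{proof}

\begin{remark}
The angular momentum of \eqref{twelve} equals $3$ in the $wx$-plane and vanishes
in the other five coordinate planes. So adding to \eqref{wide} the conditions
$c_{wx}\ne0$ and $c_{yz}=0$ of \cite[Proposition 1]{DK} does not exclude the
example.
\end{remark}

\section{Final remarks}

For a given rotopulsator, Theorem~\ref{main} extends at once to most tilted
foliations. Let $F=w^2+x^2$, and use the theorem to choose $i,s,t$ with
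$F(\q_i(s))\ne F(\q_i(t))$. The function
$$
h\mapsto F(h\q_i(s))-F(h\q_i(t))
$$
is real analytic on the connected group of orientation-preserving isometries and
is nonzero at the identity. Its zero set is thus closed, has measure zero, and
misses the identity. For every $h$ outside this set, and hence for every small
tilt and almost every tilt, $m_i$ meets a continuum of the surfaces
$h^{-1}({\bf L}_r)$.

We leave two questions open, neither of which is treated by the proofs in
\cite{DK}. The first is whether the conclusion holds for every tilt under
Definition~\ref{def}. The second is whether it holds in $\mathbb H^3$, for
cylinders of positive radius, when Definitions 3 and 4 of \cite{DK} are read
without convention (a). Both ask whether keeping each body at a fixed distance
from a geodesic forces a rigid motion, and so they resemble Saari's conjecture in
curved space, \cite{DPS}. Proposition~\ref{example} shows that in $\mathbb S^3$
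this condition alone does not suffice.

\end{document}
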